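\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate,array,mathrsfs}
\usepackage[left=2.8cm,top=2.6cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\D}{\mathbf{D^b}}
\DeclareMathOperator{\K}{K_0}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
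\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Exceptional bases on Fano threefolds]
{Exceptional bases of odd parity\\ on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Nogin, the exceptional bases of the Grothendieck group of
$\p^3$, of the quadric threefold, of $V_5$ and of $V_{22}$ form a single orbit
under mutations, sign changes and isometries. We attach a parity to any pair of
exceptional bases, and use it to prove that the same statement is false for $46$
of the $55$ families of Fano threefolds with $h^{1,2}=0$ and higher Picard number.
These include all such families of Picard number at least $4$.

For $\p^1\times\p^1\times\p^1$, for the blow-up of $\p^3$ at a point and for two
other Fano threefolds, we also show that one of the orbits contains the classes of
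no exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety admitting a full exceptional
collection. The classes of its members give a basis of the Grothendieck group
$\K(X)$ in which the Euler form is upper triangular, with ones on the diagonal.
Any basis with this property is called \emph{exceptional}. New exceptional bases
are obtained from a given one by mutations, by sign changes and by isometries of
the Euler form. We say that $\K(X)$ is \emph{constructive} if these operations act
transitively.

The question of constructivity goes back to the beginnings of the theory of
helices, see \cite{BP93}, \cite{Gor94}. It is the numerical counterpart of the
conjecture of Bondal and Polishchuk on the transitivity of mutations. When the
answer is positive, every exceptional basis comes from a full exceptional
collection, up to an isometry.

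The best understood case is that of surfaces. For $\p^2$ the problem amounts to
solving Markov's equation, see \cite{Rud88}, and constructivity holds for all
rational surfaces by a result of Krah, \cite{Kra24a}. Transitivity in the derived
category was proved for del Pezzo surfaces in \cite{KO94}. It fails for certain
Fukaya categories, \cite{CHS23}.

In dimension $3$, the natural class to consider is that of Fano threefolds. A full
exceptional collection can exist only if $h^{1,2}(X)=0$, and this condition selects
$59$ of the $105$ deformation families. Four of them have Picard number $1$, namely
$\p^3$, the quadric, $V_5$ and $V_{22}$, and Nogin proved in \cite{Nog94} that
their Grothendieck groups are constructive. We know of no earlier work deciding the
question for any of the other $55$ families.

A further motivation comes from phantom categories. Krah's phantom on a rational
surface, \cite{Kra24b}, is obtained by producing an unexpected exceptional basis
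and lifting it to an exceptional collection which is not full. It is asked in
\cite[Problem 21]{EHKMPS26} whether a Fano threefold can contain a phantom. So one
would like to know if Fano threefolds carry unexpected exceptional bases, and if
these can be lifted.

Our results are as follows. The families are numbered as in \cite{MM81} and
\cite{ACC23}.

\begin{thm*}
Let $X$ be a smooth Fano threefold with $h^{1,2}(X)=0$ and Picard number at
least~$2$.
\begin{enumerate}[A)]
\item \label{A} Assume that $X$ does not belong to one of the nine families:
\begin{equation}\label{eq:nine}
\textup{2-24,\ 2-27,\ 2-29,\ 2-32,\ 2-33,\ 2-34,\ 2-36,\ 3-10,\ 3-28.}
\end{equation}
Then $X$ has a full exceptional collection, and $\K(X)$ is not constructive.
\item \label{B} Assume that $X$ is $\p^1\times\p^1\times\p^1$, the blow-up of
$\p^3$ at a point or along two disjoint lines, or the blow-up of the vertex of the
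cone over a smooth quadric surface. Then $\K(X)$ has an exceptional basis which no
sequence of mutations, sign changes and isometries takes to the classes of an
exceptional collection, full or not.
\end{enumerate}
\end{thm*}

Thus Nogin's theorem does not extend to higher Picard number, and it already fails
for the blow-up of $\p^3$ at a point. We do not decide constructivity for the
families \eqref{eq:nine}, and we do not answer the question about phantoms.

The main tool is an invariant with values in $\pi_1(\GL_n^+(\R))=\Z/2$, which we
call \emph{parity}. It is a locally constant function on the real points of the
groupoid of triangular bilinear forms introduced by Bondal in \cite{Bon04}. It is
unaffected by mutations and, when $\dim(X)$ is odd, by isometries. To change it, we
apply a reflection to only three members of a basis. The use of a reflection is
modelled on \cite{Kra24b}, where it is applied to the whole lattice. For part
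\eqref{B} we rely on Polishchuk's method of evaluating the equivariant Euler form
at roots of unity, \cite{Pol11}.

In Section \ref{sec:prel} we collect the notation and the results we need from the
literature. Parity is defined and computed in Section \ref{sec:parity}. Parts
\eqref{A} and \eqref{B} of the theorem are proved in Sections \ref{sec:odd} and
\ref{sec:lift} respectively.

\section{Definitions and preliminary results}\label{sec:prel}

Let $V$ be a free abelian group or a real vector space of rank $n$, with a bilinear
form $\chi$. The \emph{Gram matrix} of an ordered basis $\e=(e_1,\ldots,e_n)$ is
$M_\e=(\chi(e_i,e_j))_{i,j}$. We write $U_n$ for the group of real upper triangular
matrices with ones on the diagonal, and call $\e$ \emph{exceptional} if
$M_\e\in U_n$. If $\f=\e A$ is a second exceptional basis, we have:
\[
M_\f=A^\top M_\e A,\qquad \det(A)=\pm1.
\]

The \emph{left and right mutations} replace two consecutive vectors $(e,e')$ of an
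exceptional basis by, respectively:
\[
(e'-\chi(e,e')\,e,\ e),\qquad (e',\ e-\chi(e,e')\,e').
\]
The result is again an exceptional basis. Each mutation keeps one of the two
vectors and moves it by one place. Hence any subsequence of an exceptional basis
can be made consecutive by mutations, without altering its members. An
\emph{isometry} is an automorphism $g$ of $V$ with $\chi(gx,gy)=\chi(x,y)$ for all
$x,y$.

Let $X$ be a smooth complex projective variety and $\D(X)$ its bounded derived
category. A sequence $(E_1,\ldots,E_n)$ of objects is an \emph{exceptional
collection} if $\RHom(E_i,E_i)=\C$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is
\emph{full} if it generates $\D(X)$. In that case its classes form an exceptional
basis of $\K(X)$ for the Euler form
$\chi(E,F)=\sum_k(-1)^k\dim\Ext^k(E,F)$. The classes of any other exceptional
collection of length $n$ then form a basis too, since their Gram matrix has
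determinant $1$.

We will use the following full exceptional collections. On $\p^m$ we have
$(\OO,\OO(1),\ldots,\OO(m))$. On the smooth quadric threefold $Q$ we have
$(\OO(-1),\cS,\OO,\OO(1))$, where $\cS$ is the spinor bundle, see \cite{Kap88}. The
quintic del Pezzo threefold $V_5$ has a full exceptional collection containing
$(\cU,\OO)$ as a subsequence, where $\cU$ is the tautological subbundle, see
\cite{Orl91}. Both $\cS$ and $\cU$ have rank $2$ and determinant $\OO(-1)$, and:
\[
\chi(\cS,\OO)=4,\qquad \chi(\cU,\OO)=5.
\]

Further collections are provided by Orlov's theorems, \cite{Orl92}. Let
$\mathbf E$ be a full exceptional collection on a smooth projective variety $Y$,
and omit pull-backs from the notation. If $X\to Y$ is the projective bundle of a
vector bundle of rank $r$, with relative hyperplane class $\xi$, then
$(\mathbf E,\mathbf E(\xi),\ldots,\mathbf E((r-1)\xi))$ is a full exceptional
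collection on $X$. Each block may be twisted by any line bundle from $Y$.

Assume now $\dim(Y)=3$. If $X$ is the blow-up of a point, with exceptional plane
$\Pi$, then $(\mathbf E,\OO_\Pi,\OO_\Pi(1))$ is a full exceptional collection on
$X$. For a vector bundle $E$ on $Y$ we have:
\begin{equation}\label{eq:point}
\chi(E,\OO_\Pi(1))=3\rk(E).
\end{equation}
If $X$ is the blow-up of a smooth rational curve $C$, let $G_j$ be the pull-back to
the exceptional divisor of the line bundle of degree $j-1$ on $C$, seen as a sheaf
on $X$. Then $(\mathbf E,G_j,G_{j+1})$ is a full exceptional collection for every
$j\in\Z$, and:
\begin{equation}\label{eq:curve}
\chi(E,G_j)=j\rk(E)-\deg(E|_C).
\end{equation}
In all these cases, pull-back from $Y$ preserves the Euler form.

We also need the following fact from \cite[Section 2]{Pol11}. If $\SL_2(\C)$ acts
on $X$, then every exceptional object of $\D(X)$ comes from an object of the
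equivariant derived category.

Finally, we refer to \cite{MM81} and \cite{ACC23} for the classification of Fano
threefolds and for their descriptions as blow-ups. The families with $h^{1,2}=0$
and Picard number $\rho\ge2$ are labelled $\rho$-$k$, where:
\[
\begin{array}{ll}
\rho=2: & k=20,21,22,24,26,27, \text{ or } 29\le k\le36;\\
\rho=3: & k=5,8,10,12,13, \text{ or } 15\le k\le31;\\
\rho=4: & 3\le k\le13,
\end{array}
\]
together with all the eight families with $\rho\ge5$. A Fano threefold with
$\rho\ge4$ is the blow-up of a Fano threefold along a smooth irreducible curve.

\section{The parity of a pair of exceptional bases}\label{sec:parity}

In this section $V$ is a real vector space of dimension $n\ge3$, with a bilinear
form $\chi$ which admits an exceptional basis. Everything applies to lattices by
extension of scalars.

\subsection{Definition and first properties}

The group $G=\GL_n^+(\R)$ of matrices of positive determinant is connected, and
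$\pi_1(G)=\Z/2$ is generated by a full turn in a coordinate plane. Let
$\widetilde G\to G$ be the universal cover, with central kernel $\{1,z\}$.
Transposition lifts to an anti-automorphism of $\widetilde G$, which fixes $z$.
Since $U_n$ is convex, it has a unique continuous lift $M\mapsto\widetilde M$
taking the identity to $1$.

Let $\e$ and $\f=\e A$ be exceptional bases, and assume first $\det(A)=1$. Choose a
lift $\widehat A\in\widetilde G$ of $A$. We define the \emph{parity}
$\ep(\e,\f)\in\Z/2$ by:
\begin{equation}\label{eq:def}
\widehat A^{\top}\,\widetilde M_\e\,\widehat A=z^{\ep(\e,\f)}\,\widetilde M_\f.
\end{equation}
The lift occurs twice, so its choice is irrelevant. Concretely, take a path $A_t$
in $G$ from $I$ to $A$. Then $\ep(\e,\f)$ is the class of the path:
\begin{equation}\label{eq:loop}
t\mapsto A_t^\top M_\e A_t,\qquad 0\le t\le1,
\end{equation}
closed up by the segment from $M_\f$ to $M_\e$. As $\pi_1(G)$ is abelian, we can
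use free homotopies to compute it.

Set $J=\diag(-1,1,\ldots,1)$. Conjugation by $J$ is an automorphism of $G$ which
preserves $U_n$ and commutes with transposition. Therefore:
\begin{equation}\label{eq:J}
\ep(\e J,\f J)=\ep(\e,\f).
\end{equation}
If $\det(A)=-1$, we set $\ep(\e,\f)=\ep(\e,\f J)$. In either case the parity
depends only on the pair $(M_\e,A)$, which is a point of:
\[
\Gamma_n=\{(M,A)\in U_n\times\GL_n(\R)\ \lvert\ A^\top MA\in U_n\}.
\]

\begin{lem}\label{lem:basic}
Let $\e,\f,\g$ be exceptional bases of $V$.
\begin{enumerate}[i)]
\item\label{add} We have $\ep(\e,\g)=\ep(\e,\f)+\ep(\f,\g)$.
\item\label{cont} The parity is constant along any continuous path in $\Gamma_n$.
\item\label{pos} If $\chi(x,x)\ge0$ for all $x\in V$, then $\ep(\e,\f)=0$.
\item\label{mut} If $\f$ is obtained from $\e$ by a mutation or a sign change, then
$\ep(\e,\f)=0$.
\item\label{block} Let $\e'$ be a block of $k\ge3$ consecutive vectors of $\e$, and
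let $\f'$ be an exceptional basis of their span. Replacing $\e'$ by $\f'$ gives an
exceptional basis $\f$ of $V$, and $\ep(\e,\f)=\ep(\e',\f')$.
\end{enumerate}
\end{lem}

\begin{proof}
For bases with the same orientation, \eqref{add} is immediate from \eqref{eq:def}.
By \eqref{eq:J}, multiplying either argument by $J$ does not change the parity, and
the general case follows. Along a path in $\Gamma_n$ all the lifts in
\eqref{eq:def} can be chosen continuously, which gives \eqref{cont}.

In \eqref{pos} we may assume $\det(A)=1$. Every matrix $N$ on the closed-up path
\eqref{eq:loop} is invertible and satisfies $x^\top Nx\ge0$ for all $x$. For
$0<s\le1$, the matrix $(1-s)N+sI$ defines a positive definite quadratic form, so it
is invertible too. This contracts the loop in $G$.

To prove \eqref{mut}, note that the operation in question is given by a matrix
$A(M)$ which depends continuously on $M\in U_n$, with $(M,A(M))\in\Gamma_n$. Move
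$M$ along the segment from $M_\e$ to $I$, and apply \eqref{cont} and \eqref{pos}.

In \eqref{block}, the matrix $A$ is block diagonal, say $A=\diag(I,A',I)$, so
$A^\top M_\e A$ lies in $U_n$. By \eqref{add} and \eqref{mut} we may change a sign
in $\f'$ and assume $\det(A')=1$. Multiplying the off-diagonal blocks of $M_\e$ by
$s\in[0,1]$ gives a path in $\Gamma_n$, so we may assume that $M_\e$ is block
diagonal as well. The loop of $(\e,\f)$ is then the direct sum of the loop of
$(\e',\f')$ and of constant matrices. We conclude because
$\GL_k^+(\R)\to\GL_n^+(\R)$ induces an isomorphism on fundamental groups for
$k\ge3$.
\end{proof}

\subsection{The effect of isometries}

An isometry may well change the parity. This does not happen for the Grothendieck
group of a variety of odd dimension.

\begin{prop}\label{prop:inv}
Let $X$ be a smooth projective variety of odd dimension, with a full exceptional
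collection of length $n\ge3$. If two exceptional bases $\e,\f$ of $\K(X)$ are
related by mutations, sign changes and isometries, then $\ep(\e,\f)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, it suffices to treat the case where $\f=\e A$ is the
image of $\e$ under an isometry. Set $M=M_\e$, so that $A^\top MA=M$.

Since $\dim(X)$ is odd, Serre duality reads $\chi(y,x)=-\chi(x,y\ts\omega_X)$. Thus
$M_s=M-sM^\top$ is the matrix of the form:
\[
(x,y)\mapsto\chi(x,\ y+s\,y\ts\omega_X).
\]
Tensoring by a line bundle is a unipotent operator on $\K(X)$. Hence
$\det(M_s)=(1+s)^n$, and $M_s$ lies in $G$ for $0\le s\le1$. Moreover
$A^\top M_sA=M_s$ for all $s$.

The matrix $M_1$ is skew-symmetric and invertible, so $A$ lies in the corresponding
real symplectic group. This group is connected. In particular $\det(A)=1$, and we
can choose the path $A_t$ inside it. For each $s$, the path
$t\mapsto A_t^\top M_sA_t$ is a loop in $G$. It is the loop \eqref{eq:loop} for
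$s=0$, and it is constant for $s=1$.
\end{proof}

In the next lemma we use that the sign of the determinant of a nondegenerate real
bilinear form does not depend on the basis.

\begin{lem}\label{lem:invol}
Let $g$ be an isometry of $V$ with $g^2=1$, and let $V^+$ and $V^-$ be its
eigenspaces. Assume that $\dim(V^-)$ is even and that $\chi|_{V^-}$ has negative
determinant. Then $\ep(\e,g\e)=1$ for any exceptional basis $\e$.
\end{lem}

\begin{proof}
The two eigenspaces are orthogonal in both orders. In a basis adapted to them, the
matrix of $\chi$ is thus $N^+\oplus N^-$. A change of basis acts on Gram matrices
by a homeomorphism of $G$, so we can test in this basis whether \eqref{eq:loop} is
contractible.

Let $R_\theta$ be the plane rotation by the angle $\theta$, and let $B_t$ be the
direct sum of $\dim(V^-)/2$ copies of $R_{\pi t}$. The path $I\oplus B_t$ joins the
identity to $g$, and our loop is:
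\[
t\mapsto N^+\oplus B_t^\top N^-B_t.
\]
Since $B_1=-I$, this remains a loop when $N^-$ moves among matrices of negative
determinant. So we may take $N^-=\diag(1,-1,1,\ldots,1)$. Then only the first
$2\times2$ block of $B_t^\top N^-B_t$ depends on $t$, and it equals
$R_{-2\pi t}\diag(1,-1)$. The loop is a translate of a full turn, hence it is not
contractible.
\end{proof}

\begin{rmk}
Let $S$ be the blow-up of $\p^2$ at $10$ general points. The non-full collection of
\cite{Kra24b} is obtained from a full collection of line bundles by the involution
of $\mathrm{Pic}(S)$ which fixes $K_S$ and is $-1$ on $K_S^\perp$. On $K_S^\perp$
the Euler form is minus the intersection form, and has signature $(9,1)$. By Lemma
\ref{lem:invol}, the two collections have parity $1$.
\end{rmk}

\subsection{Lattices of rank 3}

The \emph{type} of an exceptional triple $(e_1,e_2,e_3)$ is:
\[
(a,b,c)=\bigl(\chi(e_1,e_2),\ \chi(e_1,e_3),\ \chi(e_2,e_3)\bigr).
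\]
Consider the vector $w=ce_1-be_2+ae_3$. A direct computation gives:
\begin{equation}\label{eq:w}
\bigl(\chi(w,e_i)\bigr)_{i=1,2,3}=\bigl(\chi(e_i,w)\bigr)_{i=1,2,3}=(c,\ ac-b,\ a).
\end{equation}
So $w$ lies in the kernel of the skew-symmetric part of $\chi$, and its square is
the Markov polynomial:
\begin{equation}\label{eq:markov}
\chi(w,w)=a^2+b^2+c^2-abc.
\end{equation}

We call a type \emph{reflective} if $(a,b,c)$ or $(a,-b,-c)$ is either $(5,4,3)$ or
a permutation of one of:
\begin{equation}\label{eq:types}
(3,3,4),\qquad(3,3,5),\qquad(4,4,4),\qquad(4,4,8).
\end{equation}

\begin{prop}\label{prop:three}
Let $\Lambda$ be a lattice of rank $3$ with an exceptional basis $\e$ of reflective
type. Then $\Lambda$ has an exceptional basis $\f$ with $\ep(\e,\f)=1$.
\end{prop}

\begin{proof}
Changing the sign of $e_3$ if necessary, we assume $a,b,c>0$.

Consider first the types \eqref{eq:types}, and set $v=w/\gcd(a,b,c)\in\Lambda$. By
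\eqref{eq:markov}, in the four cases $\chi(v,v)$ equals $-2$, $-2$, $-1$ and $-2$.
Therefore the reflection:
\[
\sigma(x)=x-2\,\frac{\chi(v,x)}{\chi(v,v)}\,v
\]
preserves $\Lambda$. It is an isometry by \eqref{eq:w}. The involution $-\sigma$
fixes $v$ and acts by $-1$ on the plane $v^\perp$. Since $\chi$ has positive
determinant and $\chi(v,v)<0$, the restriction of $\chi$ to this plane has negative
determinant. By Lemma \ref{lem:invol}, we can take $\f=-\sigma(\e)$.

We treat the type $(5,4,3)$ by joining it to $(4,4,4)$. For $0\le s\le1$, let
$\chi_s$ be the form on $\Lambda\ts\R$ for which $\e$ is exceptional of type
$(4+s,4,4-s)$. Let $w_s$ be the corresponding vector $w$, and set:
\[
p_s=\frac{3+s}{2}\,e_1-e_2+\frac{3-s}{2}\,e_3.
\]
Using \eqref{eq:w}, one computes:
\[
\chi_s(w_s,p_s)=\chi_s(p_s,w_s)=0,\qquad\chi_s(p_s,p_s)=\frac{5-3s^2}{2}>0.
\]
Consider the reflection in $p_s$ for the symmetric part of $\chi_s$:
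\[
\tau_s(x)=x-\frac{\chi_s(p_s,x)+\chi_s(x,p_s)}{\chi_s(p_s,p_s)}\,p_s.
\]
It fixes $w_s$ and has determinant $-1$ on the plane $(\Lambda\ts\R)/\R w_s$. The
skew-symmetric part of $\chi_s$ is pulled back from this plane, so $\tau_s$ changes
its sign. We obtain $\chi_s(\tau_sx,\tau_sy)=\chi_s(y,x)$. Hence:
\[
\f_s=(\tau_se_3,\ \tau_se_2,\ \tau_se_1)
\]
is an exceptional basis for $\chi_s$. By Lemma \ref{lem:basic}, the parity
$\ep(\e,\f_s)$ does not depend on $s$.

For $s=0$, the vectors $w_0$, $p_0$ and $e_1-e_3$ form an orthogonal basis for the
symmetric part of $\chi_0$. The product of the three corresponding reflections is
thus $-1$. The third one exchanges $e_1$ with $e_3$ and fixes $e_2$. It follows
that $\f_0=-\sigma(\e)$, where $\sigma$ is the reflection attached above to the
type $(4,4,4)$. So $\ep(\e,\f_0)=1$.

For $s=1$, we have $p_1=2e_1-e_2+e_3$ and $\chi_1(p_1,p_1)=1$. Hence $\tau_1$
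preserves $\Lambda$, and $\f=\f_1$ is the required basis.
\end{proof}

\section{Fano threefolds with bases of odd parity}\label{sec:odd}

The aim of this section is the following theorem. Together with Proposition
\ref{prop:inv}, it gives part \eqref{A} of the main result.

\begin{thm}\label{thm:A}
Let $X$ be a smooth Fano threefold with $h^{1,2}(X)=0$ and Picard number at least
$2$, not belonging to the families \eqref{eq:nine}. Then $X$ has a full exceptional
collection, with classes $\e$, and $\K(X)$ has an exceptional basis $\f$ such that
$\ep(\e,\f)=1$.
\end{thm}

Let us say that a smooth projective threefold satisfies $(\ast)$ if it has a full
exceptional collection in which some three members, taken in their given order,
have reflective type. The proof rests on three lemmas.

\begin{lem}\label{lem:star}
If $X$ satisfies $(\ast)$, then the conclusion of Theorem \ref{thm:A} holds for
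$X$. Moreover, the blow-up of $X$ at a point or along a smooth rational curve
satisfies $(\ast)$.
\end{lem}

\begin{proof}
By mutations of the collection, we can make the three members consecutive. Replace
their classes by the basis given by Proposition \ref{prop:three}, and apply part
\eqref{block} of Lemma \ref{lem:basic}. The second statement holds because the
pull-back of the collection extends to a full exceptional collection on the
blow-up.
\end{proof}

We write $W$ for a smooth divisor of bidegree $(1,1)$ in $\p^2\times\p^2$. On $W$
and on $\p^1\times\p^2$, we let $h$ be the pull-back of a line under the second
projection. We write $Q'$ for a small resolution of the cone over a smooth quadric
surface. It is a $\p^2$-bundle over $\p^1$, and the pull-back $\OO(1)$ of the
hyperplane bundle of the cone is a relative hyperplane bundle, with
$\chi(\OO(1))=5$.

\begin{lem}\label{lem:table}
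For each row of the following table, the blow-up of $Y$ along the indicated point
or smooth rational curve $C$ satisfies $(\ast)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
 & Y & \text{centre} & \text{triple} & \text{type}\\ \hline
1 & \p^3 & \text{point} & \OO,\ \OO(1),\ \OO_\Pi(1) & (4,3,3)\\
2 & Q & \text{point} & \OO,\ \OO(1),\ \OO_\Pi(1) & (5,3,3)\\
3 & \p^3 & \deg C=4 & \OO,\ \OO(1),\ G_8 & (4,8,4)\\
4 & Q & \deg C=1 & \OO,\ \OO(1),\ G_4 & (5,4,3)\\
5 & Q & \deg C=3 & \cS,\ \OO,\ G_{-3} & (4,-3,-3)\\
6 & Q & \deg C=4 & \cS,\ \OO,\ G_{-4} & (4,-4,-4)\\
7 & V_5 & \deg C=3 & \cU,\ \OO,\ G_{-3} & (5,-3,-3)\\
8 & \p^1\times\p^2\text{ or }W & h\cdot C=1 & \OO,\ \OO(h),\ G_4 & (3,4,3)\\
9 & \p^1\times\p^2\text{ or }W & h\cdot C=2 & \OO,\ \OO(h),\ G_5 & (3,5,3)\\
10 & Q' & \text{exceptional curve} & \OO,\ \OO(1),\ G_3 & (5,3,3)
\end{array}
\]
\end{lem}

\begin{proof}
In each row, the first two objects belong to one of the full exceptional
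collections on $Y$ recalled in Section \ref{sec:prel}. For rows 8 and 9, we view
$Y$ as a $\p^1$-bundle over $\p^2$. So the triple is a subsequence of a full
exceptional collection on the blow-up. Its type is read off from \eqref{eq:point}
and \eqref{eq:curve}, and is reflective in all cases.
\end{proof}

\begin{lem}\label{lem:bundles}
The threefolds $\p^1\times\p^1\times\p^1$ and
$\p_{\p^1\times\p^1}(\OO(1,0)\oplus\OO(0,1))$ satisfy $(\ast)$.
\end{lem}

\begin{proof}
Both are $\p^1$-bundles $\pi:X\to\p^1\times\p^1$, with $\pi_*\OO(\xi)$ equal to
$\OO^{2}$ and to $\OO(1,0)\oplus\OO(0,1)$ respectively. Starting from the
collection $(\OO,\OO(1,0),\OO(0,1),\OO(1,1))$ on the base, we see that:
\[
\bigl(\OO,\ \OO(1,1),\ \OO(\xi)\ts\OO(i,j)\bigr)
\]
is a subsequence of a full exceptional collection on $X$, for all $i,j$. Recall
that $\chi(\OO(i,j))=(i+1)(j+1)$. In the first case, $(i,j)=(1,-2)$ gives the type
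$(4,-4,-4)$. In the second, $(i,j)=(2,-2)$ gives the type $(4,-4,-8)$.
\end{proof}

We can now go through the classification.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:star}, it is enough to check $(\ast)$.

Let $\rho=2$. Rows 1 to 7 of Lemma \ref{lem:table} give, in this order, the
families 2-35, 2-30, 2-22, 2-31, 2-26, 2-21 and 2-20.

Let $\rho=3$. The members of 3-22, 3-17, 3-15, 3-12, 3-8 and 3-5 are blow-ups of
$\p^1\times\p^2$ along smooth rational curves of bidegree $(k,2)$, for
$k=0,\ldots,5$. Those of 3-13 are blow-ups of $W$ along a smooth rational curve of
bidegree $(2,2)$. All these fall under row 9. Row 8 covers 3-24 and 3-21, obtained
from curves of bidegree $(1,1)$ and $(2,1)$ in $\p^1\times\p^2$, and 3-20, obtained
from a curve of bidegree $(1,1)$ in $W$. Row 10 is the family 3-31, and Lemma
\ref{lem:bundles} gives 3-27 and 3-25. The members of 3-16, 3-23, 3-26, 3-29 and
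3-30 are blow-ups of the threefold 2-35 along smooth rational curves. Those of 3-18
and 3-19 are blow-ups of the threefold 2-30, along a smooth rational curve and at a
point respectively. Lemma \ref{lem:star} applies to these seven families.

Let $\rho=4$. The members of 4-3, 4-6, 4-8, 4-10 and 4-13 are blow-ups of
$\p^1\times\p^1\times\p^1$ along smooth rational curves. The members of 4-4, 4-5,
4-7, 4-9, 4-11 and 4-12 are obtained in the same way from members of 3-19, 3-21,
3-24, 3-25, 3-31 and 3-30 respectively. Again we use Lemma \ref{lem:star}.

Finally, if $\rho\ge5$, write $X$ as the blow-up of a Fano threefold $Y$ along a
smooth irreducible curve $C$. Since $h^{1,2}(X)=h^{1,2}(Y)+g(C)$, the curve $C$ is
rational and $h^{1,2}(Y)=0$. We conclude by induction on $\rho$.
\end{proof}

\begin{rmk}
Let us write down the new basis for the blow-up of $\p^3$ at a point. Let
$e_1,e_2,e_3$ be the classes of $\OO$, $\OO(1)$ and $\OO_\Pi(1)$. Since
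$\chi(\OO_\Pi,\OO_\Pi(1))=2$, one mutation of Orlov's collection gives the basis:
\[
\bigl([\OO(-2)],\ [\OO(-1)],\ e_1,\ e_2,\ e_3,\ [\OO_\Pi]-2e_3\bigr).
\]
Here $v=3e_1-3e_2+4e_3$. We reach a different orbit by replacing $e_1,e_2,e_3$ with
their images under $\sigma$, namely:
\[
10e_1-9e_2+12e_3,\qquad27e_1-26e_2+36e_3,\qquad12e_1-12e_2+17e_3.
\]
\end{rmk}

\section{Parity as an obstruction to lifting a basis}\label{sec:lift}

We now pass from bases to exceptional collections. The four threefolds in part
\eqref{B} of the main result are the families 3-27, 2-35, 3-25 and 3-31. Each of
them is the projective bundle of a sum of two line bundles on $\p^2$ or on
$\p^1\times\p^1$. We prove that, on any such threefold, exceptional collections
realize only one parity.

\begin{thm}\label{thm:B}
Let $Y$ be $\p^2$ or $\p^1\times\p^1$, let $L_1,L_2$ be line bundles on $Y$, and
set $X=\p(L_1\oplus L_2)$. Let $\e$ and $\f$ be the classes of two exceptional
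collections on $X$ of length $n=\rk\K(X)$. Then $\ep(\e,\f)=0$.
\end{thm}

We let $\SL_2(\C)$ act on $\p^2=\p(\Sym^2\C^2)$ in the natural way, and diagonally
on $\p^1\times\p^1$. Every line bundle on $Y$ has a unique linearization, so the
action lifts to $X$. Set:
\[
g_\theta=\diag(e^{\sqrt{-1}\,\theta},e^{-\sqrt{-1}\,\theta}),\qquad\theta\in\R.
\]
For equivariant objects $E,F$ we define:
\[
\chi_\theta(E,F)=\sum_k(-1)^k\tr\bigl(g_\theta\,\lvert\,\Ext^k(E,F)\bigr).
\]
Representations of $\SL_2(\C)$ are self-dual, so their characters take real values
at $g_\theta$. Hence $\chi_\theta(E,F)$ is a real continuous function of $\theta$,
and $\chi_0=\chi$.

Let $\mathbf L$ be the collection $(\OO,\OO(1),\OO(2))$ if $Y=\p^2$, and
$(\OO,\OO(1,0),\OO(0,1),\OO(1,1))$ otherwise. Normalize $\xi$ so that the direct
image of $\OO(\xi)$ on $Y$ is $L_1\oplus L_2$. We fix the full exceptional
collection of equivariant line bundles:
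\[
(E_1,\ldots,E_n)=(\mathbf L,\mathbf L(\xi)),
\]
and we write $M(\theta)=(\chi_\theta(E_i,E_j))_{i,j}\in U_n$. Two lemmas are
required.

\begin{lem}\label{lem:path}
Let $(F_1,\ldots,F_n)$ be an exceptional collection on $X$. Then there is a
continuous path $\theta\mapsto(M(\theta),A(\theta))$ in $\Gamma_n$, such that
$A(0)$ expresses the classes $[F_j]$ in terms of the classes $[E_i]$.
\end{lem}

\begin{proof}
As recalled in Section \ref{sec:prel}, we can make each $F_j$ equivariant. Given an
equivariant object $F$, set $F^{(n)}=F$. For $i=n,\ldots,1$, let $F^{(i-1)}$ be the
cone of the equivariant evaluation map:
\[
\RHom(E_i,F^{(i)})\ts E_i\to F^{(i)}.
\]
By descending induction, $\RHom(E_k,F^{(i-1)})=0$ for all $k\ge i$. So $F^{(0)}=0$,
because our collection is full. In the equivariant Grothendieck group we thus have:
\[
[F_j]=\sum_iA_{ij}\,[E_i],
\]
for some virtual representations $A_{ij}$ of $\SL_2(\C)$. Let $A(\theta)$ be the
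matrix of their characters at $g_\theta$. It is real and continuous in $\theta$,
and:
\[
\bigl(\chi_\theta(F_i,F_j)\bigr)_{i,j}=A(\theta)^\top M(\theta)A(\theta).
\]
The left-hand side lies in $U_n$. Indeed $\RHom(F_j,F_i)=0$ for $j>i$, while
$\RHom(F_i,F_i)$ is spanned by the identity, which is invariant. In particular
$A(\theta)$ is invertible, and we get a path in $\Gamma_n$.
\end{proof}

\begin{lem}\label{lem:root}
Set $\theta_0=\pi/3$ if $Y=\p^2$, and $\theta_0=\pi/2$ if $Y=\p^1\times\p^1$. Then
$u^\top M(\theta_0)\,u\ge0$ for all $u\in\R^n$.
\end{lem}

\begin{proof}
The eigenvalues of $g_{\pi/3}$ on $\Sym^2\C^2$ are the three cube roots of unity.
Hence on $\p^2$ we have:
\[
\sum_{k\ge0}\chi_{\theta_0}(\OO,\OO(k))\,t^k=\frac{1}{1-t^3}.
\]
Together with Serre duality and the acyclicity of $\OO(-1)$ and $\OO(-2)$, this
shows that, for any $k\in\Z$, the number $\chi_{\theta_0}(\OO,\OO(k))$ is $1$ if
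$3$ divides $k$, and is $0$ otherwise.

On $\p^1$ we have $\chi_\theta(\OO,\OO(k))=\sin((k+1)\theta)/\sin\theta$ for all
$k\in\Z$. Therefore, on $\p^1\times\p^1$, the number
$\chi_{\theta_0}(\OO,\OO(i,j))$ is $\pm1$ if $i$ and $j$ are both even, and is $0$
otherwise.

The members of $\mathbf L$ represent each class of $\mathrm{Pic}(Y)$ modulo $3$,
respectively modulo $2$, exactly once. So, for any line bundle $L$ on $Y$, the
matrix of $\chi_{\theta_0}$ between $\mathbf L$ and $\mathbf L\ts L$ is a signed
permutation matrix, and it is the identity for $L=\OO$. Call $P_1$ and $P_2$ the
matrices given by $L_1$ and $L_2$. By the projection formula:
\[
M(\theta_0)=\begin{pmatrix}I&P_1+P_2\\0&I\end{pmatrix}.
\]
Since $P_1$ and $P_2$ are orthogonal, for $u=(x,y)$ we get:
\[
u^\top M(\theta_0)\,u=\tfrac12\,\|x+P_1y\|^2+\tfrac12\,\|x+P_2y\|^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
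By additivity of the parity, we may assume that $\e$ consists of the classes
$[E_i]$. Lemma \ref{lem:path} gives a path in $\Gamma_n$ whose point at $\theta=0$
has parity $\ep(\e,\f)$. Its point at $\theta=\theta_0$ has parity $0$, by Lemma
\ref{lem:root} and part \eqref{pos} of Lemma \ref{lem:basic}. The two values agree
by part \eqref{cont} of the same lemma.
\end{proof}

\begin{proof}[Proof of part \eqref{B} of the main theorem]
Let $\e$ and $\f$ be the bases given by Theorem \ref{thm:A}. If $\f'$ is obtained
from $\f$ by mutations, sign changes and isometries, then Proposition
\ref{prop:inv} gives:
\[
\ep(\e,\f')=\ep(\e,\f)+\ep(\f,\f')=1.
\]
Since $\e$ comes from an exceptional collection, Theorem \ref{thm:B} shows that
$\f'$ does not.
\end{proof}

\end{document}
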